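# The sharp coupling threshold for thermal equilibrium of an infinite-level atom in a heat bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Könenberg proved that a confined atom with infinitely many levels, coupled linearly and quadratically to a Bose field, has a KMS state if the coupling is below a bound that tends to zero with the temperature. We find the exact threshold. If the atom has a Gibbs state at every temperature, the threshold does not depend on the temperature and equals the coupling at which the zero-temperature Hamiltonian ceases to be bounded below. Below it there is exactly one normal KMS state, and above it there is none. For atoms with a limiting temperature we find the threshold for norm-measurable form factors, and for all form factors we give an explicit existence criterion with optimal constants. We also show that confined non-relativistic QED has a KMS state for every value of the charge.

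## 1. Introduction and results

### 1.1 The model

We use the setting of [K]. Let $\mathfrak h=L^2(\mathbb K)$, where $\mathbb K=\mathbb R^3$ or $\mathbb R^3\times\{\pm\}$, and let $\mathfrak F$ be the bosonic Fock space over $\mathfrak h$. The dispersion relation $\omega$ is locally bounded and positive almost everywhere.

The atom has a separable Hilbert space $\mathcal H$ and a Hamiltonian $h\ge1$, with eigenbasis $e_m$ and eigenvalues $E_m$. We assume
$$\beta>\beta_0:=\inf\{t>0:\operatorname{tr}e^{-th}<\infty\}.$$
This is Hypothesis 1 of [K].

A *form factor* is a weakly measurable map $K:\mathbb K\to\mathcal B(\mathcal H)$ with $\int(\omega+\omega^{-1})\|K\|^2dk<\infty$. We write
$$\|K\|_2^2=\int\|K(k)\|^2dk,\qquad |K|^2=\int\frac{\|K(k)\|^2}{\omega(k)}\,dk .$$
Let $G_i,G_i'$ be finitely many form factors. Let $F(k)$ be closed operators such that $\tilde F=Fh^{-1/2}$ and $F^*h^{-1/2}$ are form factors. With $\Phi(K)=2^{-1/2}\int(K(k)a^*(k)+K(k)^*a(k))\,dk$, put
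$$W=\sum_i\big(\Phi(G_i)\Phi(G_i')+\Phi(G_i')\Phi(G_i)\big)+\Phi(F),\qquad H_\lambda=h+d\Gamma(\omega)+\lambda W\quad(\lambda\ge0).$$

At inverse temperature $\beta$ the Hilbert space is $\mathcal K=\mathcal H\otimes\overline{\mathcal H}\otimes\mathfrak F\otimes\mathfrak F$. Set
$$n=(e^{\beta\omega}-1)^{-1},\qquad b(k)=\sqrt{1+n(k)}\,a_{\rm l}(k)+\sqrt{n(k)}\,a_{\rm r}^*(k).$$
The von Neumann algebra $\mathfrak M$ is generated by $\mathcal B(\mathcal H)$ and the Weyl operators $D_\beta(z)=e^{b^*(z)-b(z)}$. It is a factor [AW], [DG, Ch. 17]. Let $Q$ be $W$ with $a$ replaced by $b$, and let
$$L_\lambda=h-\bar h+d\Gamma_{\rm l}(\omega)-d\Gamma_{\rm r}(\omega)+\lambda Q,\qquad 
\Omega=Z^{-1/2}\sum_m e^{-\beta E_m/2}e_m\otimes\bar e_m\otimes\Omega_f .$$
Here $Z=\operatorname{tr}e^{-\beta h}$, and $\Omega_f$ is the vacuum of $\mathfrak F\otimes\mathfrak F$.

We use three results of [K], none of which needs small coupling.

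* **(F1)** $L_\lambda$ is essentially self-adjoint on every core of $h+\bar h+d\Gamma_{\rm l}(1+\omega)+d\Gamma_{\rm r}(1+\omega)$. So is $H_\lambda$ on every core of $h+d\Gamma(1+\omega)$. (Theorem 4.2, Remark 4.3.)
* **(F2)** $\Omega$ is cyclic and separating for $\mathfrak M$, with modular operator $e^{-\beta L_0}$. One has $e^{itL_\lambda}e^{-itL_0}\in\mathfrak M$, and the interacting dynamics on $\mathfrak M$ is $\tau_t=\operatorname{Ad}e^{itL_\lambda}$. (Theorem 3.1, Lemma 5.2.)
* **(F3)** If $\mathcal Z_{\beta,\lambda}:=Z\,\|e^{-\beta L_\lambda/2}\Omega\|^2$ is finite, a normal $(\tau,\beta)$-KMS state exists. (Theorem 5.3.)

Below, *KMS state* always means a normal $(\tau,\beta)$-KMS state on $\mathfrak M$.

### 1.2 Previous results

For finite-level atoms with linear coupling, a KMS state exists at all couplings and temperatures; see Bach, Fröhlich and Sigal [BFS], Dereziński, Jakšić and Pillet [DJP], and the survey [M]. The general theorem of [DJP] requires $\Omega\in\operatorname{dom}e^{-\beta\lambda Q/2}$. For a harmonic oscillator with any nonzero dipole coupling, this fails at low temperature [K, Remark 7.3].

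To my knowledge, the best results for the class above are Könenberg's. Take $\lambda=1$ and $0\le\alpha\le\frac12$, and suppose that
$$\eta_1=\int\sum_i(\|G_i\|^2+\|G_i'\|^2)\Big(2+\frac4\omega\Big)dk,\qquad 
\eta_2=\int(\|Fh^{-\alpha}\|^2+\|F^*h^{-\alpha}\|^2)\Big(2+\frac4\omega\Big)dk$$
are finite. By [K, Theorem 1.3], a KMS state exists if
$$\alpha<\tfrac12,\quad(1+\beta)\eta_1\ll1,\qquad\text{or}\qquad \alpha=\tfrac12,\quad(1+\beta)(\eta_1+\eta_2)\ll1.\tag{1}$$
For the oscillator $-\partial_x^2+\Theta^2x^2$ with $W=x\Phi(f)$, [K, Theorem 1.4] gives existence for all $\beta$ if $\lambda|f|<\Theta/2$. An oscillator with a counterterm and an analytic form factor is treated by explicit diagonalization in [K2]. These papers prove no non-existence theorem. For non-relativistic QED, condition (1) forces the charge to zero as $\beta\to\infty$.

### 1.3 New results

For a classical field $z$ with $\sqrt\omega z\in\mathfrak h$, let $K[z]=2^{-1/2}\int(\bar zK+zK^*)\,dk$. Let $W[z]$ be $W$ with each $\Phi(K)$ replaced by $K[z]$. For a finite-rank density matrix $\sigma$ with range in $\operatorname{dom}h$, define
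$$\mathcal C_{\beta,\lambda}(\sigma,z)=\sigma(h+\lambda W[z])+\|\sqrt\omega z\|^2-\beta^{-1}S(\sigma),\qquad \beta_0<\beta\le\infty .$$
Here $\sigma(A)=\operatorname{tr}\sigma A$, and $S$ is the von Neumann entropy. Put
$$\lambda_\beta=\sup\{\lambda\ge0:\inf\mathcal C_{\beta,\lambda}>-\infty\},\qquad 
\lambda_*=\sup\{\lambda\ge0:H_\lambda\text{ is bounded below}\}.$$
Both sets are intervals containing $0$, because $\mathcal C_{\beta,\lambda}$ and $H_\lambda$ are affine in $\lambda$. Consider the two conditions

* **(a)** $\beta_0=0$;
* **(b)** $G_i,G_i',\tilde F$ are Bochner measurable for the operator norm.

Condition (a) holds, for example, for Schrödinger operators whose potential grows faster than logarithmically.

**Theorem 1.** *Let $\beta_0<\beta<\infty$.*

1. *There is at most one KMS state. There is none if $\lambda>\lambda_\beta$.*
2. *Assume (a) or (b). If $\lambda<\lambda_\beta$, a KMS state exists. Moreover, there is $C$ such that $\mathcal Z_{\beta',\lambda}\le e^{C\beta'}$ for all $\beta'\ge\beta$.*
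3. *One has $(1-\beta_0/\beta)\lambda_\infty\le\lambda_\beta\le\lambda_\infty$. Under (a) or (b), $\lambda_\infty=\lambda_*$.*

**Corollary 2.** *Suppose $\operatorname{tr}e^{-th}<\infty$ for all $t>0$. If $\lambda<\lambda_*$, there is a unique KMS state at every temperature. If $\lambda>\lambda_*$, there is no KMS state at any temperature.*

The next two theorems need neither (a) nor (b). Let
$$q=4\sum_i|G_i|\,|G_i'|,\qquad \ell=\inf_{E\ge0}|F(h+E)^{-1/2}|^2 .$$

**Theorem 3.** *A KMS state exists if*
$$\lambda q+\frac{\lambda^2\ell}{2(1-\beta_0/\beta)}<1.\tag{2}$$
*This is optimal. If $\dim\mathcal H=\infty$ and $q,\ell\ge0$ make the left side larger than $1$, there is an interaction with these values of $q,\ell$ and no KMS state.*

Theorem 3 contains (1). Indeed, $q\le\eta_1/2$ and $\ell\le\eta_2/4$. If $\alpha<\frac12$, then $\ell=0$, because $\|h^\alpha(h+E)^{-1/2}\|\to0$ as $E\to\infty$. So the two conditions in (1) can be replaced by
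$$\eta_1<2\qquad\text{and}\qquad \frac{\eta_1}2+\frac{\eta_2}{8(1-\beta_0/\beta)}<1,$$
respectively. Neither becomes more restrictive as $\beta\to\infty$.

For minimal coupling, let $\mathcal H=L^2(\mathbb R^d;\mathbb C^\nu)$ and $p_i=-i\partial_i$. Let $h=p^2+V_1+V_2\ge1$ be a form sum, where $V_1$ is infinitesimally form bounded with respect to $p^2$ and $0\le V_2\in L^1_{\rm loc}$. Let $A_1,\dots,A_d,Y$ be form factors such that $F=\sum_i(p_iA_i+A_ip_i)+Y$ satisfies the assumptions of §1.1. With $G_i=G_i'=A_i/\sqrt2$,
$$H_1=\sum_i(p_i+\Phi(A_i))^2+\Phi(Y)+V_1+V_2+d\Gamma(\omega).$$

**Theorem 4.** *If $\int e^{-tV_2}dx<\infty$ for some $t<\beta$, this model has a unique KMS state, with no restriction on the size of $A_i$ and $Y$.*

This covers confined non-relativistic QED with spin and Coulomb interactions, for every charge and every ultraviolet cutoff. Fermi statistics can be imposed as well. In a permutation-invariant model the antisymmetrizer $P$ is $\tau$-invariant. The KMS state is faithful, so it restricts after normalization to a KMS state on $P\mathfrak MP$.

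Section 8 shows that Theorem 1 cannot be extended in the obvious ways. At $\lambda=\lambda_\beta$ both existence and non-existence occur, and part 2 is false if both (a) and (b) are dropped. For the oscillator, a KMS state exists if and only if $\lambda|f|<\sqrt2\,\Theta$.

### 1.4 Method

We replace the Dyson expansion of [K] by a lower bound on the free energy that is uniform in the number of field modes. The main step is a weak Gaussian measurement of the field. It decomposes an arbitrary state into atomic states and classical fields, without increasing the non-interacting free energy and with a small relative change in the interaction energy.

The idea of obtaining mean-field bounds by conditioning on a noisy observation comes from stochastic localization [E, EM] and measurement-based de Finetti theorems [BH]. The use of entropy monotonicity with coherent states is related to [LNR]. The trace Hölder inequality in Section 4 and the semicontinuity argument in Section 3 are also used in [K].

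We use standard facts about the relative entropy $S(\rho\|\rho')=\operatorname{Tr}\rho(\log\rho-\log\rho')$; see [OP]. It is nonnegative, jointly lower semicontinuous, and non-increasing under completely positive trace-preserving maps. We also use the Araki–Lieb inequality $S(\rho_{12})\ge S(\rho_2)-S(\rho_1)$ and the Gibbs inequality $\rho(A)-S(\rho)\ge-\log\operatorname{Tr}e^{-A}$. In particular,
$$S(\sigma)\le t\,\sigma(h)+\log\operatorname{tr}e^{-th}\qquad(t>\beta_0).\tag{3}$$

Throughout, $\Lambda_N=\{|k|\le N,\ N^{-1}\le\omega\le N\}$ and $\mathfrak h_0=\bigcup_NL^2(\Lambda_N)$.

## 2. A necessary condition

Write $P_\phi$ for the projection onto a unit vector $\phi\in\mathcal H$. For $\phi\in\operatorname{dom}h$, put $\mathcal E_\lambda(\phi,z)=\mathcal C_{\infty,\lambda}(P_\phi,z)$.

**Lemma 5.** *Suppose a KMS state $\varphi$ exists. Then it is unique and $\mathcal Z_{\beta,\lambda}<\infty$. If $U\in\mathfrak M$ is unitary and $\Psi=U(\phi\otimes\bar e_1\otimes\Omega_f)$ lies in $\operatorname{dom}L_\lambda$, then*
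$$e^{-\beta(\langle\Psi,L_\lambda\Psi\rangle+E_1)}\le\mathcal Z_{\beta,\lambda}\,\varphi(UP_\phi U^*).\tag{4}$$
*Moreover, there is $C$ such that, for all $z$ and all unit vectors $\phi\in\operatorname{dom}h$,*
$$e^{-\beta\mathcal E_\lambda(\phi,z)}\le C\,\varphi(P_\phi).\tag{5}$$

*Proof.* Since $\mathfrak M$ is a factor, $\varphi$ is faithful, and its modular group is $\tau_{-\beta t}$ [BR, 5.3.9–5.3.10]. Let $\Delta$ be the relative modular operator of $\varphi$ with respect to $\Omega$. Its standard properties [DJP, §4] are
$$\Delta^{it}X\Delta^{-it}=\tau_{-\beta t}(X),\qquad \Delta^{it}e^{i\beta tL_0}\in\mathfrak M,\qquad \|\Delta^{1/2}X\Omega\|^2=\varphi(XX^*)\quad(X\in\mathfrak M).$$
By (F2), $\Delta^{it}e^{i\beta tL_\lambda}$ belongs to $\mathfrak M\cap\mathfrak M'=\mathbb C$. It is therefore a continuous character of $\mathbb R$, and $e^{-\beta L_\lambda}$ is a positive multiple of $\Delta$. Hence $\mathcal Z_{\beta,\lambda}<\infty$ and
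$$Z\,\|e^{-\beta L_\lambda/2}X\Omega\|^2=\mathcal Z_{\beta,\lambda}\,\varphi(XX^*).$$
This formula determines $\varphi$. For $X=U|\phi\rangle\langle e_1|$ we have $X\Omega=Z^{-1/2}e^{-\beta E_1/2}\Psi$, and Jensen's inequality gives (4).

Now take $U=D_\beta(z)$ with $z\in\mathfrak h_0$. It shifts $a_{\rm l}$ by $\sqrt{1+n}\,z$ and $a_{\rm r}$ by $-\sqrt n\,\bar z$, so it shifts $b$ by $z$. By (F1), $\Psi\in\operatorname{dom}L_\lambda$, and
$$\langle\Psi,L_\lambda\Psi\rangle+E_1=\mathcal E_\lambda(\phi,z)+\lambda\langle\phi,B_0\phi\rangle .$$
Here $B_0$ is the partial expectation of the quadratic part of $Q$ in $\Omega_f$. It is bounded and independent of $z$. This proves (5) for $z\in\mathfrak h_0$. The general case follows because $\mathcal E_\lambda(\phi,\cdot)$ is continuous in the norm $\|\sqrt\omega z\|$. ∎

**Proof of Theorem 1(1).** Suppose a KMS state exists. By (5),
$$\sum_m e^{-\beta\mathcal E_\lambda(\phi_m,z_m)}\le C\tag{6}$$
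for every orthonormal family $\phi_m\in\operatorname{dom}h$ and all $z_m$. If $\sigma=\sum w_mP_{\phi_m}$ is a spectral decomposition, the classical Gibbs inequality gives
$$\beta\,\mathcal C_{\beta,\lambda}(\sigma,z)=\sum_mw_m\big(\beta\mathcal E_\lambda(\phi_m,z)+\log w_m\big)\ge-\log C.$$
Thus $\lambda\le\lambda_\beta$. ∎

## 3. Reduction to finitely many modes

Let $N\ge2$ be large. Up to a null set, partition $\Lambda_N$ into cells $\Sigma_1,\dots,\Sigma_M$ of positive measure. We require that each cell has one polarization and diameter at most $1/N$, and that $\omega$ varies on it by at most $N^{-2}$. Put
$$u_j=|\Sigma_j|^{-1/2}1_{\Sigma_j},\quad a_j=a(u_j),\quad \omega_j=\int u_j^2\,\omega\,dk,\quad n_j=(e^{\beta\omega_j}-1)^{-1},\quad K_j=\int u_jK\,dk,$$
where the last integral is weak. By Cauchy–Schwarz,
$$\|K_j\|^2\le\int_{\Sigma_j}\|K\|^2dk,\qquad \frac{\|K_j\|^2}{\omega_j}\le\int_{\Sigma_j}\frac{\|K\|^2}{\omega}\,dk.\tag{7}$$
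We identify $z\in\mathbb C^M$ with $\sum z_ju_j$. Then $\|\sqrt\omega z\|^2=\sum\omega_j|z_j|^2$ and $K[z]=2^{-1/2}\sum(\bar z_jK_j+z_jK_j^*)$ hold exactly.

Let $\mathfrak F_N$ be the Fock space over the span of the $u_j$, with number operator $\hat N$. Let $W_N$ be $W$ with each $\Phi(K)$ replaced by
$$\Phi_N(K)=2^{-1/2}\sum_j(K_ja_j^*+K_j^*a_j).$$
With $P_N=1(h\le N)$, define on $P_N\mathcal H\otimes\mathfrak F_N$
$$H^0_{(N)}=h+\sum_j\omega_ja_j^*a_j,\qquad H_{(N)}=H^0_{(N)}+\lambda P_NW_NP_N .$$
Note that no projection is inserted between the two fields in $W_N$. Finite-particle vectors are analytic vectors for a quadratic polynomial in $a_j,a_j^*$ with matrix coefficients. Hence $H_{(N)}$ is essentially self-adjoint on them.

Let $\gamma=Z_N^{-1}\exp(-\beta\sum\omega_ja_j^*a_j)$ be the Gibbs state of the field. A *finite state* is a density matrix $\rho$ on $P_N\mathcal H\otimes\mathfrak F_N$ supported in $\{\hat N\le m\}$ for some $m$. We denote its atomic marginal by $\rho_{\rm at}$, and we also regard $\rho$ as a state on $\mathcal H\otimes\mathfrak F_N$. Define
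$$I(\rho)=\beta^{-1}S(\rho\|\rho_{\rm at}\otimes\gamma),\qquad 
\mathcal A_{\beta,\lambda}(\rho)=\rho(h+\lambda W_N)+I(\rho)-\beta^{-1}S(\rho_{\rm at}).$$
Expanding the relative entropy gives
$$\mathcal A_{\beta,\lambda}(\rho)=\rho(H_{(N)})-\beta^{-1}S(\rho)+\beta^{-1}\log Z_N.\tag{8}$$

**Proposition 6.** *One has*
$$\mathcal Z_{\beta,\lambda}\le\liminf_{N\to\infty}Z_N^{-1}\operatorname{Tr}e^{-\beta H_{(N)}}.\tag{9}$$
*If $\mathcal A_{\beta,\lambda}(\rho)\ge-C$ for all $N$ and all finite states, then $\mathcal Z_{\beta,\lambda}\le e^{\beta C}$, and a KMS state exists. If the same $C$ works for all large $\beta$, then $H_\lambda\ge-C$.*

*Proof. Step 1: the finite Liouvillean.* On $\mathcal K_N=P_N\mathcal H\otimes\overline{P_N\mathcal H}\otimes\mathfrak F_N\otimes\mathfrak F_N$ put $b_j=\sqrt{1+n_j}\,a_{{\rm l},j}+\sqrt{n_j}\,a^*_{{\rm r},j}$. If $X$ is a polynomial in $a_j,a_j^*$ with coefficients in $\mathcal B(P_N\mathcal H)$, let $\pi(X)$ be the same polynomial in $b_j,b_j^*$. Set
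$$L_{(N)}=h-\bar h+\sum_j\omega_j(a^*_{{\rm l},j}a_{{\rm l},j}-a^*_{{\rm r},j}a_{{\rm r},j})+\lambda\pi(P_NW_NP_N).$$
This operator is also essentially self-adjoint on finite-particle vectors. Let $R_N$ be the projection of $\mathcal K$ onto $\mathcal K_N$, and put
$$\Omega_N=R_N\Omega,\qquad \Xi=(ZZ_N)^{-1/2}e^{-\beta H^0_{(N)}/2}.$$

By Wick's theorem, $\langle\Omega_N,\pi(X)\Omega_N\rangle=\operatorname{Tr}\Xi^2X$. Since all $n_j>0$, the vectors $\pi(X)\Omega_N$ are exactly the finite-particle vectors of $\mathcal K_N$. So $\pi(X)\Omega_N\mapsto X\Xi$ extends to an isometry $\mathcal U$ from $\mathcal K_N$ into the Hilbert–Schmidt operators.

Let $\hat L$ generate the unitary group $T\mapsto e^{itH_{(N)}}Te^{-itH^0_{(N)}}$ on the Hilbert–Schmidt operators. The matrix elements of $X\Xi$ decay exponentially in the particle number, so $X\Xi\in\operatorname{dom}\hat L$. With $X'=H_{(N)}X-XH^0_{(N)}$ we have
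$$\hat L(X\Xi)=X'\Xi,\qquad L_{(N)}\pi(X)\Omega_N=\pi(X')\Omega_N .$$
Thus $\mathcal UL_{(N)}\subset\hat L\,\mathcal U$, and $\mathcal U$ intertwines the resolvents. The spectral measures of $\Omega_N$ and $\Xi$ therefore agree. Expanding $\Xi$ in an eigenbasis of $H^0_{(N)}$ gives, with values in $[0,\infty]$,
$$Z\,\|e^{-\beta L_{(N)}/2}\Omega_N\|^2=Z_N^{-1}\operatorname{Tr}e^{-\beta H_{(N)}}.\tag{10}$$

*Step 2: convergence.* Let $\Pi_N$ be the projection onto the span of the $u_j$. Testing on continuous functions of compact support shows that $\Pi_N\to1$ strongly. Hence $R_N\to1$ strongly.

Let $\omega_{(N)}$ and $n_{(N)}$ equal $\omega_j$ and $n_j$ on $\Sigma_j$. Since $|\partial_\omega\log n|\le\beta+1/\omega$, we have $|\log(n_{(N)}/n)|\le(\beta+N)N^{-2}$ on $\Lambda_N$. Therefore the operators
$$\Pi_N\sqrt{(1+n_{(N)})/(1+n)},\qquad \Pi_N\sqrt{n_{(N)}/n}\tag{11}$$
and their adjoints are uniformly bounded and converge strongly to $1$.

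Regard a form factor as the bounded map $\phi\mapsto K(\cdot)\phi$ from $\mathcal H$ to $\mathcal H\otimes\mathfrak h$. Its thermal field is
$$2^{-1/2}\big(a_{\rm l}^*(\sqrt{1+n}\,K)+a_{\rm r}^*(\sqrt n\,K^*)+\text{h.c.}\big).$$
The discretized thermal field is obtained by applying the operators (11) to the two arguments. So the discretized fields converge strongly, with uniform bounds, on each subspace of bounded particle number. The same then holds for products of two fields. The argument also applies to $F$ on vectors in the range of a fixed $P_{N_0}$, because $FP_{N_0}$ and $F^*P_{N_0}$ are form factors. Finally, $\omega_{(N)}\Pi_Nf\to\omega f$ for $f\in\mathfrak h_0$.

Let $\mathcal D$ be the span of the vectors $e_m\otimes\bar e_{m'}\otimes\psi\otimes\psi'$, with $\psi,\psi'$ in the algebraic Fock space over $\mathfrak h_0$. By (F1) it is a core for $L_\lambda$. We have shown that $L_{(N)}R_N\Psi\to L_\lambda\Psi$ for $\Psi\in\mathcal D$. Hence $L_{(N)}\oplus0\to L_\lambda$ in the strong resolvent sense. Apply this to the functions $x\mapsto\min(e^{-\beta x},T)$, use $\Omega_N\to\Omega$ and (10), and let $T\to\infty$. This proves (9).

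*Step 3: the variational bound.* Assume $\mathcal A_{\beta,\lambda}\ge-C$. By (8) for pure states, $H_{(N)}$ is bounded below. Next apply (8) to the Gibbs state of the compression of $H_{(N)}$ to $\{\hat N\le m\}$. This shows that the compression has partition function at most $Z_Ne^{\beta C}$. As $m\to\infty$, its eigenvalues decrease to the min–max values of $H_{(N)}$, because the finite-particle vectors are a core. So $\operatorname{Tr}e^{-\beta H_{(N)}}\le Z_Ne^{\beta C}$. Now use (9) and (F3).

If $C$ is uniform in $\beta$, let $\beta\to\infty$ in (8) at fixed $N$. This gives $H_{(N)}\ge-C$. The argument of Step 2, with $\Pi_N$ in place of (11), shows that $H_{(N)}\oplus 0\to H_\lambda$ on a core. Hence $H_\lambda\ge-C$. ∎

## 4. Relative entropy controls the field

At zero temperature, annihilation operators are bounded by the square root of the field energy. The next lemma gives the same bound with $I(\rho)$ in place of the field energy, and with an arbitrarily small loss in the constant.

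**Lemma 7.** *Let $\epsilon_j>0$, and let $\gamma_\epsilon$ be the state proportional to $\exp(-\sum\epsilon_ja_j^*a_j)$. Let $B=\sum_{j,l}B_{jl}a_j^*a_l$, where $B_{jl}=B_{lj}^*\in\mathcal B(\mathcal H)$ and $\|B_{jl}\|\le g_jg_l$ with $g_j\geq 0$. If $\rho$ is a state on $P_N\mathcal H\otimes\mathfrak F_N$ with $\rho(\hat N)<\infty$, and $0<\theta<1$, then*
$$\rho(B)\le\frac1\theta\Big(\sum_j\frac{g_j^2}{\epsilon_j}\Big)\Big(S(\rho\|\rho_{\rm at}\otimes\gamma_\epsilon)+\log\frac1{1-\theta}\Big).$$

*Proof.* We may assume $g\ne0$. After compressing the $B_{jl}$ to the support of $\sigma=\rho_{\rm at}$, we may also assume that $\sigma$ is invertible. Put $t=\theta/\sum_j(g_j^2/\epsilon_j)$ and $B'=\sum g_jg_la_j^*a_l$.

In the occupation number basis $|\nu\rangle$, the operators $a_j^*a_l$ have nonnegative entries. So the atomic blocks of $e^{tB/m}$ satisfy
$$\|(e^{tB/m})_{\nu\nu'}\|\le(e^{tB'/m})_{\nu\nu'}.$$
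The state $\gamma_\epsilon$ is diagonal in this basis. Hölder's inequality gives $|\operatorname{tr}\prod_{i=1}^m(\sigma^{1/m}X_i)|\le\prod_i\|X_i\|$ for atomic matrices $X_i$. Hence, on each eigenspace of $\hat N$,
$$\operatorname{Tr}\big((\sigma\otimes\gamma_\epsilon)^{1/m}e^{tB/m}\big)^m\le\operatorname{Tr}\big(\gamma_\epsilon^{1/m}e^{tB'/m}\big)^m .$$
These eigenspaces are finite-dimensional and invariant. Let $m\to\infty$ and sum over them:
$$\operatorname{Tr}e^{\log(\sigma\otimes\gamma_\epsilon)+tB}\le\operatorname{Tr}e^{\log\gamma_\epsilon+tB'}=\prod_j\frac{1-e^{-\epsilon_j}}{1-e^{-\epsilon_j'}} .$$
Here the $\epsilon_j'$ are the eigenvalues of $\operatorname{diag}(\epsilon)-t|g\rangle\langle g|$.

This matrix lies between $(1-\theta)\operatorname{diag}(\epsilon)$ and $\operatorname{diag}(\epsilon)$, and its determinant is $(1-\theta)\prod\epsilon_j$. With both lists in increasing order, $0<\epsilon_j'\le\epsilon_j$. Since $(1-e^{-x})/x$ is decreasing, the product above is at most $\prod(\epsilon_j/\epsilon_j')=(1-\theta)^{-1}$. The Gibbs inequality now gives
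$$t\rho(B)\le S(\rho\|\sigma\otimes\gamma_\epsilon)-\log(1-\theta).\qquad∎$$

For a finite state $\rho$ and a form factor $K$, put
$$J_\theta=\theta^{-1}\Big(I(\rho)+\beta^{-1}\log\frac1{1-\theta}\Big),\qquad a_K=\sum_jK_j^*a_j .$$
Lemma 7 applies, with $g_j=\|K_j\|$ and $\epsilon_j=\beta\omega_j$, to both $a_K^*a_K$ and $a_Ka_K^*-\sum K_j^*K_j$. Using (7) and $\Phi_N(K)^2\le a_K^*a_K+a_Ka_K^*$, we obtain
$$\rho(a_K^*a_K)\le|K|^2J_\theta,\qquad \rho(\Phi_N(K)^2)\le2|K|^2J_\theta+\|K\|_2^2.\tag{12}$$

## 5. A weak measurement of the field

Let $D(v)=\exp\sum_j(v_ja_j^*-\bar v_ja_j)$, and let $|v\rangle$ be the normalized coherent state obtained by applying $D(v)$ to the vacuum. Let $dv$ be $\pi^{-M}$ times Lebesgue measure on $\mathbb C^M$. We use two standard formulas.

* For trace-class $T$, $\int D(v)TD(v)^*dv=(\operatorname{Tr}T)\,1$.
* The thermal state with occupation numbers $m_j$ is $\int|u\rangle\langle u|\,\mu_m(du)$. Here $\mu_m$ is the Gaussian probability measure with density proportional to $\exp(-\sum|u_j|^2/m_j)$.

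Fix $s\in(0,1)$ and put $c=\sqrt{1-s^2}$. Let
$$\chi=s^{2M}c^{2\hat N},\qquad T_v=\chi^{1/2}D(v)^* .$$
Then $\chi$ is the thermal state with all occupation numbers equal to $\kappa=s^{-2}-1$, and $\int T_v^*T_v\,dv=1$.

Given a finite state $\rho$, write $T_v\rho T_v^*=p(v)\rho_v$, where $p(v)>0$ and $\rho_v$ is a state. Let $\sigma_v$ and $\xi_v$ be the atomic and field marginals of $\rho_v$. All moments of $\hat N$ are finite in $\xi_v$. Writing $\mathbb E$ for integration against $p(v)\,dv$, we have
$$\mathbb E\,\sigma_v=\rho_{\rm at},\qquad \mathbb E\,\xi_v=\chi.\tag{13}$$
Since $T_v^*T_v=\int|u+v\rangle\langle u+v|\,\mu_\kappa(du)$, anti-normal ordering gives
$$\int v_jT_v^*T_v\,dv=a_j,\quad\int v_jv_lT_v^*T_v\,dv=a_ja_l,\quad\int\bar v_jv_lT_v^*T_v\,dv=a_j^*a_l+s^{-2}\delta_{jl}.\tag{14}$$

To the outcome $v$ we assign the classical field
$$z_v=\zeta_v+(1-r)v,\qquad\text{where}\quad \zeta_{v,j}=\xi_v(a_j),\quad r_j=1-\frac{c}{1+s^2n_j}.$$
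Products of vectors are taken componentwise.

**Lemma 8.** *For every $s\in(0,1)$,*
$$I(\rho)-\beta^{-1}S(\rho_{\rm at})\ge\mathbb E\big[\|\sqrt\omega z_v\|^2-\beta^{-1}S(\sigma_v)\big].$$

*Proof.* Let $\gamma_v$ be $T_v\gamma T_v^*$ divided by its trace. We have
$$T_v|u\rangle\langle u|T_v^*=s^{2M}e^{-s^2|u-v|^2}\,|c(u-v)\rangle\langle c(u-v)| .$$
Under the normalized weight $e^{-s^2|u-v|^2}\mu_n(du)$, the variables $c(u_j-v_j)$ are independent complex Gaussians. Their means are $-(1-r_j)v_j$ and their variances are
$$n_j'=\frac{c^2n_j}{1+s^2n_j}\le n_j .$$
So $\gamma_v$ is the thermal state with occupation numbers $n_j'$, displaced to $-(1-r)v$.

Let $\tilde\gamma_v$ be the same thermal state displaced to $\zeta_v$. Since $\zeta_v$ is the mean of $\xi_v$,
$$S(\xi_v\|\gamma_v)=S(\xi_v\|\tilde\gamma_v)+\sum_j\log(1+1/n_j')\,|z_{v,j}|^2\ge\beta\|\sqrt\omega z_v\|^2.\tag{15}$$

Next we claim that
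$$S(\rho\|\rho_{\rm at}\otimes\gamma)\ge\mathbb E\,S(\rho_v\|\rho_{\rm at}\otimes\gamma_v).\tag{16}$$
Partition $\mathbb C^M$ into cubes $\square$, and apply monotonicity to the channel $X\mapsto\bigoplus_\square\int_\square T_vXT_v^*\,dv$. Drop the nonnegative relative entropy of the two outcome distributions. This gives (16) with both states conditioned on the cube containing $v$. As the mesh tends to zero, these conditional states converge in trace norm to $\rho_v$ and $\rho_{\rm at}\otimes\gamma_v$. Lower semicontinuity and Fatou's lemma prove (16).

By subadditivity of entropy,
$$S(\rho_v\|\rho_{\rm at}\otimes\gamma_v)\ge S(\sigma_v\|\rho_{\rm at})+S(\xi_v\|\gamma_v).$$
By (13), $\mathbb E\,S(\sigma_v\|\rho_{\rm at})=S(\rho_{\rm at})-\mathbb E\,S(\sigma_v)$. Together with (15) and (16), this proves the lemma. ∎

Put $\mathcal X=\rho(h)+I(\rho)$, and note that $\mathcal X\ge1$.

**Lemma 9.** *Assume (a) or (b). Let $\beta_1>\beta_0$ and $\varepsilon>0$. There are $s\in(0,1)$ and $C$ such that*
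$$|\rho(W_N)-\mathbb E\,\sigma_v(W[z_v])|\le\varepsilon\mathcal X+C$$
*for all $\beta\ge\beta_1$, all $N$ and all finite states $\rho$.*

*Proof.* Fix $\delta\in(0,1)$. No constant below depends on $\beta$, $N$ or $\rho$. Constants $C$ may depend on $\delta$ and $s$, while $C_0,C_1,C_2$ do not.

Let $K$ be one of $G_i,G_i',\tilde F$. Put $K(y)=\sum y_jK_j^*$ and $B_{jl}=K_jK_l^*+K_l^*K_j$, so that $\|B_{jl}\|\le2\|K_j\|\|K_l\|$. For a function $v\mapsto y_v\in\mathbb C^M$, define
$$\|y\|_K^2=\mathbb E\,\sigma_v\big(K(y_v)^*K(y_v)+K(y_v)K(y_v)^*\big)=\mathbb E\sum_{j,l}\bar y_{v,j}\,y_{v,l}\,\sigma_v(B_{jl}).$$
The quantity $\|y\|_K$ is a seminorm in $y$ and in $K$ separately. It satisfies $\mathbb E\,\sigma_v(K[y_v]^2)\le\|y\|_K^2$. We estimate the two parts of $v-z_v=rv-\zeta_v$.

*Step 1: the terms $v$ and $rv$.* We have $J_{1/2}\le C_0\mathcal X$ with $C_0=2+2/\beta_1$. By (14) and Lemma 7,
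$$\|rv\|_K^2\le2C_0\,\mathcal X\sum_j\frac{r_j^2\|K_j\|^2}{\omega_j}+2s^{-2}\|K\|_2^2.\tag{17}$$
The same argument with $r_j$ replaced by $1$ gives
$$\|v\|_K^2\le2C_0|K|^2\mathcal X+2s^{-2}\|K\|_2^2.\tag{18}$$

Now $0\le r_j\le\min\{1,s^2(1+n_j)\}$ and $n_j\le(\beta_1\omega_j)^{-1}$. Also $\omega_j\ge\omega/2$ on $\Sigma_j$. By (7), the sum in (17) is at most
$$\int\min\Big\{1,\ s^2\Big(1+\frac2{\beta_1\omega}\Big)\Big\}^2\,\frac{\|K\|^2}{\omega}\,dk .$$
This tends to $0$ as $s\to0$, by dominated convergence. We fix $s$ so that, for each of the finitely many $K$,
$$\|rv\|_K^2\le\delta\mathcal X+C.\tag{19}$$

*Step 2: the term $\zeta$.* Consider the state $\hat\rho=\mathbb E[\sigma_v\otimes\xi_v]$. For each $v$ the matrix $(\sigma_v(B_{jl}))_{jl}$ is positive semidefinite. Hence
$$\sum_{j,l}\sigma_v(B_{jl})\,\xi_v\big((a_j-\zeta_{v,j})^*(a_l-\zeta_{v,l})\big)\ge0.$$
Averaging over $v$ gives $\|\zeta\|_K^2\le\hat\rho\big(\sum B_{jl}a_j^*a_l\big)$.

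By (13), the marginals of $\hat\rho$ are $\rho_{\rm at}$ and $\chi$. In particular, its field marginal does not depend on $\rho$. The Araki–Lieb inequality gives
$$S(\hat\rho\|\rho_{\rm at}\otimes\chi)=S(\rho_{\rm at})+S(\chi)-S(\hat\rho)\le2S(\rho_{\rm at}).$$
Apply Lemma 7 to $\hat\rho$, with $\epsilon_j=-\log c^2\ge s^2$ and $\theta=\frac12$. Using (3), we obtain for every $t>\beta_0$
$$\|\zeta\|_K^2\le4s^{-2}\|K\|_2^2\big(2t\,\rho(h)+2\log\operatorname{tr}e^{-th}+1\big).\tag{20}$$
This holds for every weakly measurable $K$ with $\|K\|_2<\infty$. We claim that
$$\|\zeta\|_K^2\le\delta\mathcal X+C.\tag{21}$$

Under (a), take $t$ small in (20).

Under (b), take $t=\beta_1$ and write $K=K'+K''$. Here $K'$ is a finite sum of terms $fA$ with $f\in\mathfrak h$ and $A\in\mathcal B(\mathcal H)$, and $\|K''\|_2$ is as small as we wish. By (20) we can arrange $\|\zeta\|_{K''}^2\le\frac\delta2\mathcal X+C$. For each term of $K'$, (13) gives
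$$\|\zeta\|_{fA}^2\le2\|A\|^2\,\mathbb E|\xi_v(a_f)|^2\le2\|A\|^2\chi(a_f^*a_f)\le2s^{-2}\|A\|^2\|f\|_2^2 .$$
The triangle inequality proves (21).

*Step 3: the interaction.* Put $y_v=v-z_v$. By (18), (19) and (21),
$$\|y\|_K^2\le4\delta\mathcal X+C,\qquad \|v\|_K^2+\|z\|_K^2\le C_1\mathcal X+C.\tag{22}$$
By (14),
$$|\rho(W_N)-\mathbb E\,\sigma_v(W[v])|\le2s^{-2}\sum_i\|G_i\|_2\|G_i'\|_2 .$$
It remains to compare $W[v]$ with $W[z_v]$. For a quadratic term,
$$G[v]G'[v]-G[z_v]G'[z_v]=G[y_v]G'[v]+G[z_v]G'[y_v].$$
By Cauchy–Schwarz, its expectation under $\mathbb E\,\sigma_v$ has modulus at most $\|y\|_G\|v\|_{G'}+\|z\|_G\|y\|_{G'}$. For the linear term,
$$|\mathbb E\,\sigma_v(F[y_v])|=\sqrt2\,\big|\operatorname{Re}\mathbb E\,\sigma_v(h^{1/2}\tilde F(y_v))\big|\le\sqrt2\,\rho(h)^{1/2}\|y\|_{\tilde F}.$$
Use (22) and $2xx'\le\delta^{-1/2}x^2+\delta^{1/2}x'^2$. The total error is then at most $C_2\sqrt\delta\,\mathcal X+C$. Choose $\delta$ with $C_2\sqrt\delta\le\varepsilon$. ∎

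## 6. Proof of Theorem 1(2) and (3)

**Part 2.** Choose $\mu$ with $\lambda<\mu<\lambda_\beta$, and $t$ with $\beta_0<t<\beta$. For $\beta'\ge\beta$ we have $\mathcal C_{\beta',\mu}\ge\mathcal C_{\beta,\mu}\ge-C$. Apply Lemmas 8 and 9 at inverse temperature $\beta'$, with $\beta_1=\beta$. For every $\varepsilon>0$ they give
$$\mathcal A_{\beta',\mu}(\rho)\ge\mathbb E\,\mathcal C_{\beta',\mu}(\sigma_v,z_v)-\mu\varepsilon\mathcal X-C_\varepsilon\ge-\mu\varepsilon\mathcal X-C_\varepsilon'.$$
By (3),
$$\mathcal A_{\beta',0}(\rho)\ge\mathcal X-\beta^{-1}S(\rho_{\rm at})\ge(1-t/\beta)\mathcal X-C.$$
Therefore
$$\mathcal A_{\beta',\lambda}=\frac\lambda\mu\,\mathcal A_{\beta',\mu}+\Big(1-\frac\lambda\mu\Big)\mathcal A_{\beta',0}\ge\Big[\Big(1-\frac\lambda\mu\Big)\Big(1-\frac t\beta\Big)-\lambda\varepsilon\Big]\mathcal X-C_\varepsilon''.$$
For small $\varepsilon$ the bracket is positive. The constant does not depend on $N$, $\rho$ or $\beta'\ge\beta$. Proposition 6 proves part 2, and it also shows that $H_\lambda$ is bounded below.

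**Part 3.** Since $\mathcal C_{\beta,\lambda}\le\mathcal C_{\infty,\lambda}$, we have $\lambda_\beta\le\lambda_\infty$. Let $\mu<\lambda_\infty$ and $0\le\lambda<(1-\beta_0/\beta)\mu$. Then
$$\mathcal C_{\beta,\lambda}(\sigma,z)\ge\frac\lambda\mu\,\mathcal C_{\infty,\mu}(\sigma,z)+\Big(1-\frac\lambda\mu\Big)\sigma(h)-\beta^{-1}S(\sigma),$$
which is bounded below by (3). Thus $\lambda_\beta\ge(1-\beta_0/\beta)\lambda_\infty$.

For $z\in\mathfrak h_0$, the expectation of $H_\lambda$ in $\phi\otimes|z\rangle$ differs from $\mathcal E_\lambda(\phi,z)$ by a bounded amount, as in Lemma 5. Hence $\lambda_*\le\lambda_\infty$. Under (a) or (b), the proof of part 2 gives $\lambda_*\ge\lambda_\beta$ for all finite $\beta>\beta_0$. Letting $\beta\to\infty$ gives $\lambda_*\ge\lambda_\infty$. ∎

Corollary 2 is the case $\beta_0=0$.

## 7. Proofs of Theorems 3 and 4

**Theorem 3: existence.** By (2), we can choose $E\ge0$, $0<\vartheta<1-\beta_0/\beta$ and $0<\theta<1$ such that $K=F(h+E)^{-1/2}$ satisfies
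$$\lambda q+\frac{\lambda^2|K|^2}{2\vartheta}\le\theta .$$
Discard the quadratic terms in which a form factor vanishes. For the others, put $w=|G_i'|/|G_i|$ and use
$$\Phi_N(G_i)\Phi_N(G_i')+\text{h.c.}\ge-w\,\Phi_N(G_i)^2-w^{-1}\Phi_N(G_i')^2 .$$
By (12), the quadratic part of $\rho(W_N)$ is at least $-qJ_\theta-C$. For the linear part, (12) gives
$$\lambda|\rho(\Phi_N(F))|\le\lambda\sqrt2\,\rho(h+E)^{1/2}\rho(a_K^*a_K)^{1/2}\le\vartheta\,\rho(h+E)+\frac{\lambda^2|K|^2}{2\vartheta}J_\theta .$$
Since $\theta J_\theta=I(\rho)+C$, it follows that
$$\mathcal A_{\beta,\lambda}(\rho)\ge(1-\vartheta)\rho(h)-\beta^{-1}S(\rho_{\rm at})-C.$$
This is bounded below by (3), because $\beta(1-\vartheta)>\beta_0$. Proposition 6 applies.

**Theorem 3: optimality.** Take a scalar form factor $f$ with $|f|=1$, and put
$$G=-G'=\tfrac12\sqrt q\,f,\qquad F=\sqrt\ell\,f\,h^{1/2}.$$
Since $h$ is unbounded, this interaction has the prescribed $q$ and $\ell$. For $z=xf/(\sqrt2\,\omega)$ with $x\in\mathbb R$,
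$$\mathcal E_\lambda(e_m,z)=E_m+\lambda\sqrt{\ell E_m}\,x+\tfrac12(1-\lambda q)x^2 .$$
Suppose the left side of (2) exceeds $1$. If $\lambda q\ge1$, the infimum over $x$ is $-\infty$. Otherwise it equals $tE_m/\beta$, where
$$t=\beta\Big(1-\frac{\lambda^2\ell}{2(1-\lambda q)}\Big)<\beta_0,$$
so that $\sum_me^{-tE_m}=\infty$. In both cases (6) fails, and there is no KMS state. ∎

**Theorem 4.** By the Golden–Thompson inequality,
$$\operatorname{tr}e^{-t(\delta p^2+V_2)}\le\nu(4\pi t\delta)^{-d/2}\int e^{-tV_2}dx\qquad(\delta>0).\tag{23}$$
Since $h\ge\frac12p^2+V_2-C$, this gives $\beta_0<\beta$.

The map $K\mapsto K_j$ is linear. So, as quadratic forms,
$$h+W_N=\sum_i(p_i+\Phi_N(A_i))^2+\Phi_N(Y)+V_1+V_2 .$$
For $0<\delta<1$,
$$(p_i+\Phi_N(A_i))^2\ge\delta p_i^2-\frac\delta{1-\delta}\,\Phi_N(A_i)^2 .$$
By (12), we can choose $\delta$ so small that
$$\frac\delta{1-\delta}\sum_i\rho(\Phi_N(A_i)^2)\le\tfrac12I(\rho)+C.$$
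Also by (12), $|\rho(\Phi_N(Y))|\le\rho(\Phi_N(Y)^2)^{1/2}\le\frac12I(\rho)+C$. Finally, $\frac\delta2p^2+V_1\ge-C$. Hence
$$\mathcal A_{\beta,1}(\rho)\ge\rho_{\rm at}\big(\tfrac\delta2p^2+V_2\big)-\beta^{-1}S(\rho_{\rm at})-C.$$
By the Gibbs inequality and (23), this is bounded below uniformly in $N$ and $\rho$. Proposition 6 gives existence, and Lemma 5 gives uniqueness. ∎

## 8. The limits of Theorem 1

### 8.1 The oscillator: no KMS state at the threshold

Let $h=-\partial_x^2+\Theta^2x^2+1$ and $W=x\Phi(f)$, where $f\ne0$ is scalar. Completing the square gives
$$\inf_z\mathcal E_\lambda(\phi,z)=\langle\phi,h\phi\rangle-\tfrac12\lambda^2|f|^2\langle\phi,x\phi\rangle^2 .$$
So $\lambda_\beta=\lambda_\infty=\sqrt2\,\Theta/|f|$.

At $\lambda=\lambda_\infty$ this expression is constant along the translates $\phi_y$ of a fixed Gaussian. If a KMS state $\varphi$ existed, (5) would bound $\varphi(P_{\phi_y})$ away from zero. But $\phi_y\to0$ weakly as $y\to\infty$, so normality gives $\varphi(P_{\phi_y})\to0$.

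Thus, at every temperature, **a KMS state exists if and only if $\lambda|f|<\sqrt2\,\Theta$.**

### 8.2 A KMS state at the threshold

Let $he_m=me_m$ for $m\ge1$. Let $W=\Phi(F)$ with $F=f\,(h-h^{1/2})^{1/2}$, where $f$ is scalar and $|f|^2=2$. The same calculation gives $\lambda_\beta=1$.

At $\lambda=1$, the operator $H_{(N)}$ is a direct sum of displaced oscillators. Completing the square and using (7), we get
$$Z_N^{-1}\operatorname{Tr}e^{-\beta H_{(N)}}\le\sum_me^{-\beta\sqrt m}<\infty .$$
By (9) and (F3), a KMS state exists for every $\beta$.

### 8.3 Conditions (a) and (b) cannot both be dropped

Let $\omega=|k|$. Let $\Gamma_1,\dots,\Gamma_\nu$ be anticommuting self-adjoint unitaries on $\mathbb C^d$, where $d=2^\nu$. Put $\mathcal H=\bigoplus_{m\ge1}(\mathbb C^d)^{\otimes m}$, with $h=m$ on the $m$-th summand. Then $\beta_0=\log d$. Take any $\beta\ge2\beta_0$.

Fix a set $\Lambda\subset\{1\le|k|\le2\}$ of measure one; on it $n\le1$. For each $m$, split $\Lambda$ into $m\nu$ cells of equal measure, with normalized indicators $u_{ij}$ for $i\le m$ and $j\le\nu$. Let $W=\Phi(F)$, where on the $m$-th summand
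$$F(k)=\nu^{-1/2}\sum_{i,j}u_{ij}(k)\,\Gamma_j^{(i)}.$$
Here $\Gamma_j^{(i)}$ acts on the $i$-th tensor factor. Then $\|\tilde F(k)\|=1_\Lambda(k)$, so $F$ satisfies the assumptions of §1.1.

*The classical threshold is large.* For real $x_j$, the operator $\sum_jx_j\Gamma_j$ has norm $(\sum x_j^2)^{1/2}$. So on the $m$-th summand, $\|F[z]\|\le(2m/\nu)^{1/2}\|\sqrt\omega z\|$. Hence
$$\lambda F[z]+\|\sqrt\omega z\|^2\ge-\frac{\lambda^2}{2\nu}\,h,$$
and (3) gives $\lambda_\beta\ge\sqrt\nu$.

*KMS states disappear at a coupling independent of $\nu$.* On the $m$-th summand, let $U$ be the product, in any fixed order, of the unitaries
$$U_{ij}=\exp\big(-\nu^{-1/2}\,\Gamma_j^{(i)}(b^*(u_{ij})-b(u_{ij}))\big).$$
Let $U=1$ on the other summands. Then $U\in\mathfrak M$. Take a unit vector $\phi$ in the $m$-th summand, and define $\Psi$ as in Lemma 5. It is a finite sum of atomic vectors tensored with coherent states supported in $\Lambda$, so $\Psi\in\operatorname{dom}L_\lambda$.

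The modes of each cell occur in exactly one factor of $U$. Each factor contributes $\nu^{-1}\|\sqrt\omega u_{ij}\|^2\le2/\nu$ to the expectation of $d\Gamma_{\rm l}(\omega)-d\Gamma_{\rm r}(\omega)$. The total is at most $2m$.

On this summand $Q=\nu^{-1/2}\sum O_{ij}$, where $O_{ij}=2^{-1/2}\Gamma_j^{(i)}(b^*(u_{ij})+b(u_{ij}))$. The factors $U_{i'j'}$ with $i'\ne i$ commute with $O_{ij}$, while
$$U_{ij}^*O_{ij}U_{ij}=O_{ij}-\sqrt{2/\nu},\qquad U_{ij'}^*O_{ij}U_{ij'}=O_{ij}U_{ij'}^2\quad(j'\ne j).$$
The vacuum expectation of $U_{ij'}^2$ over the modes of its cell is the scalar
$$\exp\Big(-\frac2\nu\int(1+2n)\,u_{ij'}^2\,dk\Big)\ge e^{-6/\nu}.$$
Take these partial expectations successively in $U^*O_{ij}U$, starting with the innermost factor. This gives $\langle\Psi,O_{ij}\Psi\rangle\le-\sqrt{2/\nu}\,e^{-6}$. Consequently
$$\langle\Psi,L_\lambda\Psi\rangle+E_1\le m\,(3-\sqrt2\,e^{-6}\lambda).$$
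For $\lambda\ge1000$ the right side tends to $-\infty$ as $m\to\infty$, so (4) excludes a KMS state. If $\nu>10^6$, this happens at couplings strictly below $\lambda_\beta$.

When both (a) and (b) fail, we do not determine the exact threshold. Theorem 1(1) and Theorems 3 and 4 still apply.

## References

[AW] H. Araki, E. J. Woods, Representations of the canonical commutation relations describing a nonrelativistic infinite free Bose gas, *J. Math. Phys.* 4 (1963), 637–662.

[BFS] V. Bach, J. Fröhlich, I. M. Sigal, Return to equilibrium, *J. Math. Phys.* 41 (2000), 3985–4060.

[BH] F. G. S. L. Brandão, A. W. Harrow, Quantum de Finetti theorems under local measurements with applications, *Commun. Math. Phys.* 353 (2017), 469–506.

[BR] O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed., Springer, 1997.

[DG] J. Dereziński, C. Gérard, *Mathematics of Quantization and Quantum Fields*, Cambridge University Press, 2013.

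[DJP] J. Dereziński, V. Jakšić, C.-A. Pillet, Perturbation theory of $W^*$-dynamics, Liouvilleans and KMS-states, *Rev. Math. Phys.* 15 (2003), 447–489.

[E] R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, *Probab. Theory Related Fields* 176 (2020), 737–755.

[EM] A. El Alaoui, A. Montanari, An information-theoretic view of stochastic localization, *IEEE Trans. Inform. Theory* 68 (2022), 7423–7426.

[K] M. Könenberg, An infinite level atom coupled to a heat bath, *Doc. Math.* 16 (2011), 177–208; arXiv:1101.2508. Theorem numbers refer to the arXiv version.

[K2] M. Könenberg, Return to equilibrium for an anharmonic oscillator coupled to a heat bath, arXiv:1101.1188.

[LNR] M. Lewin, P. T. Nam, N. Rougerie, Derivation of nonlinear Gibbs measures from many-body quantum mechanics, *J. Éc. polytech. Math.* 2 (2015), 65–115.

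[M] J. S. Møller, Fully coupled Pauli–Fierz systems at zero and positive temperature, arXiv:1210.7500.

[OP] M. Ohya, D. Petz, *Quantum Entropy and Its Use*, Springer, 1993.
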